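\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{citedtheorem}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\M}{\mathcal M}
\newcommand{\D}{\mathcal D}

\title[A short proof of the spherical endpoint estimate]{A short proof of the strong type endpoint estimate for the local spherical maximal function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lee and Zhao recently proved that the local spherical maximal operator
maps $L^{p_d}(\R^d)$ to $L^{q_d}(\R^d)$ for all $d\ge2$, where
$q_d=(d^2+1)/(d-1)$ and $p_d=q_d/d$. We give a short proof. It starts
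from the linear single-frequency estimates behind the earlier restricted
weak type bound, together with the mixed norm Strichartz estimates. The
frequencies are then summed by applying H\"older's inequality on dyadic
time intervals. This step is the same in every dimension, and it also
gives the critical maximal estimate for the wave equation.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

For $d\ge2$, let $A_tf(x)$ be the mean of $f$ over the sphere in $\R^d$
with center $x$ and radius $t$, and put
\[
 \M f(x)=\sup_{1\le t\le2}|A_tf(x)|.
\]
By the theorems of Stein \cite{Stein1976} for $d\ge3$ and Bourgain
\cite{Bourgain1986} for $d=2$, this operator is bounded on $L^p$ when
$p>d/(d-1)$, even if all radii $t>0$ are allowed. Because the radii lie
in $[1,2]$, it also maps $L^p$ to $L^q$ for certain $q>p$. Schlag
\cite{Schlag1997} and Schlag--Sogge \cite{SchlagSogge1997} found the set
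of such pairs $(1/p,1/q)$ up to its boundary. Its closure is a polygon,
one vertex of which corresponds to
\[
 p_d=\frac{d^2+1}{d(d-1)},\qquad q_d=\frac{d^2+1}{d-1}.
\]
Lee \cite{Lee2003} proved a restricted weak type bound at this vertex.
The strong type bound stayed open until the recent work of Lee and Zhao
\cite{LZ2026}.

\begin{theorem}[Lee--Zhao]\label{thm:main}
If $d\ge2$, then
\[
 \|\M f\|_{L^{q_d}(\R^d)}\lesssim_d\|f\|_{L^{p_d}(\R^d)}.
\]
\end{theorem}

This was the last undecided case of the $L^p$--$L^q$ problem for $\M$;
see \cite[Corollary~1.2]{LZ2026}. The purpose of this note is to give a
simpler proof. The proof also shows that the norm on the right may be
replaced by the smaller Besov norm of $B^0_{p_d,q_d}$; see
\eqref{eq:besov}.

\subsubsection*{The wave maximal operator}
Write $U(t)=e^{it|D|}$ with $|D|=\sqrt{-\Delta}$, and let
\[
 q_c=\frac{2(d+1)}{d-1},\qquad s_c=\frac d{d+1}.
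\]
The next estimate is the endpoint left open by Rogers--Villarroya
\cite{RV2008} and Cho--Lee--Li \cite{CLL}. It is proved both in
\cite{LZ2026} and by An, Li and Wang \cite{ALW2026}. Our argument
recovers it in a few lines.

\begin{theorem}[Lee--Zhao; An--Li--Wang]\label{thm:wave}
If $d\ge2$, then
\[
 \Big\|\sup_{t\in\R}|U(t)f|\Big\|_{L^{q_c}(\R^d)}
 \lesssim_d\|f\|_{\dot H^{s_c}(\R^d)}.
\]
\end{theorem}

\subsubsection*{Related work}
We follow the strategy of \cite{LZ2026}, which is to bound the maximal
function of a product of two dyadic pieces with a gain in the ratio of
their frequencies. Lee and Zhao obtain the gain from Tao's bilinear
restriction theorem for waves of different frequencies \cite{Tao2001},
using a Whitney decomposition in angle and a summation over angular
scales. In the plane they also need cone decoupling \cite{BD2015} and
multilinear real interpolation.

The closest argument to ours is that of An--Li--Wang \cite{ALW2026}.
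For waves with $L^2$ data, they obtain a gain by placing the two factors
in different Strichartz spaces and applying H\"older's inequality. We
use this device too; it is also familiar from refined Strichartz
inequalities, see \cite{KV2013}. They pass to the supremum by
Bernstein's inequality in time. This requires exponents in a restricted
window, separate arguments for $d=2$ and $d\ge3$, and in the latter case
an $L^2$-orthogonal splitting of the higher frequency into thin shells.
They do not treat spherical means, but their estimate can be inserted
into the bilinear interpolation of \cite[Section~7]{LZ2026} to give
Theorem~\ref{thm:main} for $d\ge3$.

The new step here is to cut the \emph{time} axis at the wavelength of the
lower frequency. After this, an arbitrarily small perturbation of the
exponents produces a gain in every dimension, and no orthogonality is
involved. We can therefore work directly with $L^{p_d}$ data, also in the
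plane. No angular decomposition, radial shells, decoupling or bilinear
interpolation is needed.

We use no result from \cite{LZ2026} or \cite{ALW2026}. For $d\ge3$ the
inputs are the dispersive estimate and the non-endpoint Strichartz
estimates. For $d=2$ the dispersive estimate is replaced by Lee's linear
single-frequency estimate \cite[Proposition~1.2]{Lee2003}. That estimate
rests on the bilinear cone theorem of Wolff \cite{Wolff2001} and Tao
\cite{Tao2001}. It is the source of the planar restricted weak type
bound, and it is quoted in \cite{LZ2026} as well.

\subsubsection*{Outline of the proof}
Given $2<q<\infty$ and $\eta>0$, define exponents $a_\pm,b_\pm$ by
\begin{equation}\label{eq:exponents}
 \frac1{a_\pm}=\frac1q\mp\frac{d-1}2\,\eta,\qquad
 \frac1{b_\pm}=\frac1q\pm\eta .
\end{equation}
We always take $\eta$ so small that all four lie in $(2,\infty)$. Let
$q=q_d$, let $f_j$ be the part of $f$ at frequency $2^j$, and let
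$u_j=A_tf_j$. Interpolation of known estimates gives
\[
 \Big(\sum_{J}\Big\|\sup_{t\in J}|u_j|\Big\|_{b_\pm}^{a_\pm}\Big)^{1/a_\pm}
 \lesssim2^{\mp jd\eta}\|f_j\|_{p_d},
\]
where $J$ runs over the dyadic subintervals of $[1,2)$ of length $2^{-j}$.
To estimate $u_ku_{k+n}$, we work on intervals of length $2^{-k}$ and use
the lower sign for $u_k$ and the upper sign for $u_{k+n}$. This gains
$2^{-nd\eta}$. Merging $2^n$ short intervals into a long one costs only
$2^{n(d+1)\eta/2}$. Since $d>(d+1)/2$, geometric decay in $n$ remains,
and a pointwise inequality then sums the frequencies.

\subsection*{Organization}
Section~\ref{sec:prelim} contains two elementary lemmas, and
Section~\ref{sec:linear} the linear estimates. The gain is established in
Section~\ref{sec:bilinear}. Sections~\ref{sec:wave} and
\ref{sec:spherical} deduce Theorems~\ref{thm:wave} and \ref{thm:main}.

\subsection*{Notation}
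Fix a real radial $\varphi\in C_c^\infty(\R^d)$ with $\varphi(\xi)=1$ for
$|\xi|\le1$ and $\varphi(\xi)=0$ for $|\xi|\ge2$. Put
$P_j=\varphi(2^{-j}D)-\varphi(2^{1-j}D)$ and $f_j=P_jf$. We say that $g$
has \emph{frequency $2^j$} if $\widehat g$ is supported in
$\{2^{j-1}\le|\xi|\le2^{j+1}\}$. In that case
$g=(P_{j-1}+P_j+P_{j+1})g$.

The time interval $T$ is either $\R$ or $[1,2)$. In the second case we
only consider scales $j\ge0$. We write $\D_j$ for the partition of $T$
into half-open dyadic intervals of length $2^{-j}$, and
\[
 \|u\|_{a,b}=\Big(\int_T\|u(\cdot,t)\|_{L^b(\R^d)}^a\,dt\Big)^{1/a},
\]
with the usual change if $a=\infty$. Suprema in $t$ are over $T$ unless
another set is shown. Implicit constants depend only on $d$, $\varphi$
and the exponents.

We prove both theorems for Schwartz functions. They extend to general
data by density, since $f\mapsto A_tf$ and $f\mapsto U(t)f$ are then
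bounded linear maps into the Banach spaces of functions in
$L^q_xL^\infty_t$ that are continuous in $t$ for almost every $x$.

\section{Preliminary estimates}\label{sec:prelim}

The first lemma is the usual way of controlling a supremum by a time
derivative. The second sums a family of functions whose pairwise products
decay.

\begin{lemma}[Suprema over short intervals]\label{lem:short}
Let $1\le a,b<\infty$. If $u$ and $\partial_tu$ are continuous on
$\R^d\times T$, then
\[
 \Big(\sum_{J\in\D_j}\Big\|\sup_{t\in J}|u|\Big\|_b^a\Big)^{1/a}
 \le2^{j/a}\big(\|u\|_{a,b}+2^{-j}\|\partial_tu\|_{a,b}\big).
\]
\end{lemma}

\begin{proof}
Put $v=|u|+2^{-j}|\partial_tu|$. By the fundamental theorem of calculus,
$\sup_{t\in J}|u(x,t)|\le2^j\int_Jv(x,t)\,dt$. The inequalities of
Minkowski and H\"older give
\[
 \Big\|\sup_{t\in J}|u|\Big\|_b^a\le2^j\int_J\|v(\cdot,t)\|_b^a\,dt .
\]
Now sum over $J$.
\end{proof}

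\begin{lemma}[Summation of the pieces]\label{lem:sum}
Let $2\le q<\infty$ and $\gamma>0$. Let $u_j$, $j\in\Z$, be continuous
functions on $\R^d\times T$, and let $c_j\ge0$. Assume that
\[
 \Big\|\sup_t|u_ku_{k+n}|\Big\|_{q/2}\le2^{-\gamma n}c_kc_{k+n}
 \qquad(k\in\Z,\ n\ge0).
\]
Then
\[
 \Big\|\sup_t\sum_j|u_j|\Big\|_q\lesssim_\gamma\Big(\sum_jc_j^q\Big)^{1/q}.
\]
\end{lemma}

This lemma takes the place of \cite[Lemma~2.3]{LZ2026}. Its proof
compares every term with the largest one, a device familiar from the
Bourgain--Guth argument \cite{BG2011}.

\begin{proof}
By monotone convergence we may assume that only finitely many $u_j$ are
nonzero. Let
\[
 G_n(x)=\sup_k\sup_t|u_k(x,t)u_{k+n}(x,t)|^{1/2}.
\]
Fix $(x,t)$, and choose $\ell$ for which $|u_\ell(x,t)|$ is largest. At
this point $|u_{\ell\pm n}|\le|u_\ell u_{\ell\pm n}|^{1/2}\le G_n(x)$.
Hence
\[
 \sup_t\sum_j|u_j|\le2\sum_{n\ge0}G_n .
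\]
Bounding the supremum in $k$ by a sum, and using the hypothesis and the
Cauchy--Schwarz inequality, we get
\[
 \|G_n\|_q^q\le\sum_k\Big\|\sup_t|u_ku_{k+n}|\Big\|_{q/2}^{q/2}
 \le2^{-\gamma nq/2}\sum_kc_k^q .
\]
Take $q$-th roots and sum over $n$.
\end{proof}

\section{Linear estimates for the half-wave propagator}\label{sec:linear}

We quote three estimates for a single frequency and interpolate them.
The first is the dispersive estimate given by stationary phase (see
\cite{GV1995}). If $g$ has frequency $2^j$, $j\ge0$, then
\begin{equation}\label{eq:dispersive}
 \|U(t)g\|_\infty\lesssim2^{j(d+1)/2}\|g\|_1,\qquad1\le t\le2.
\end{equation}

\begin{citedtheorem}[Strichartz estimates \cite{GV1995,KT1998}]
Let $2<a,b<\infty$ satisfy $\frac2a+\frac{d-1}b=\frac{d-1}2$. If $g$ has
frequency $2^j$, $j\in\Z$, then
\begin{equation}\label{eq:strichartz}
 \|U(t)g\|_{L^a(\R;L^b(\R^d))}
 \lesssim2^{j(\frac d2-\frac db-\frac1a)}\|g\|_2 .
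\end{equation}
\end{citedtheorem}

When $q=q_c$, both pairs $(a_\pm,b_\pm)$ in \eqref{eq:exponents} are
admissible here, because
$\frac2{a_\pm}+\frac{d-1}{b_\pm}=\frac{d+1}{q_c}=\frac{d-1}2$.

\begin{citedtheorem}[Lee {\cite[Proposition~1.2]{Lee2003}}; see also
{\cite[Proposition~2.1]{CLL}}]
Let $d=2$, $14/3<r<\infty$ and $1/p+3/r=1$. If $g$ has frequency $2^j$,
$j\ge0$, then
\begin{equation}\label{eq:lee}
 \|U(t)g\|_{L^r(\R^2\times[1,2])}\lesssim2^{j(\frac32-\frac6r)}\|g\|_p .
\end{equation}
\end{citedtheorem}

We need \eqref{eq:lee} only for $(p,r)=(8/3,24/5)$.

\begin{lemma}[Mixed norms near the endpoint]\label{lem:mixed}
Let $T=[1,2)$ and $q=q_d$, and let $\eta>0$ be sufficiently small. If $g$
has frequency $2^j$, $j\ge1$, then
\[
 \|U(t)g\|_{a_\pm,b_\pm}+\|U(-t)g\|_{a_\pm,b_\pm}
 \lesssim2^{j(\frac{d-1}2-\frac1{a_\pm}\mp d\eta)}\|g\|_{p_d}.
\]
\end{lemma}

\begin{proof}
Let $\mathcal C$ be the set of triples $(1/p,1/a,1/b)\in[0,1]^3$ for which
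\begin{equation}\label{eq:convex}
 \|U(t)P_jh\|_{a,b}
 \lesssim2^{j(\frac{d-1}2+\frac1p-\frac db-\frac1a)}\|h\|_p
\end{equation}
holds for all $h\in L^p$ and $j\ge0$. The exponent of $2^j$ is affine in
the triple. So $\mathcal C$ is convex, by the Riesz--Thorin theorem for
mixed norms \cite{BP1961}.

By \eqref{eq:strichartz}, $\mathcal C$ contains
\[
 S_\tau=\Big(\frac12,\ \frac1{q_c}-\frac{d-1}2\,\tau,\ \frac1{q_c}+\tau\Big)
\]
for all real $\tau$ with $|\tau|$ small. By \eqref{eq:dispersive} for
$d\ge3$ and \eqref{eq:lee} for $d=2$, it also contains the point $Z$
below:
\[
 \begin{array}{lll}
 d\ge3:&Z=(1,0,0),&\theta=2(d+1)/(d^2+1),\\[3pt]
 d=2:&Z=(3/8,\,5/24,\,5/24),\quad&\theta=1/5.
 \end{array}
\]
In both cases $0<\theta<1$ and
$\theta S_0+(1-\theta)Z=(1/p_d,1/q_d,1/q_d)$. Therefore
\[
 \Big(\frac1{p_d},\frac1{a_\pm},\frac1{b_\pm}\Big)
 =\theta S_{\pm\eta/\theta}+(1-\theta)Z\in\mathcal C .
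\]
Since $1/p_d=d/q_d$, we have $1/p_d-d/b_\pm=\mp d\eta$. The bound for
$U(t)g$ now follows from \eqref{eq:convex} and
$g=(P_{j-1}+P_j+P_{j+1})g$. The bound for $U(-t)g$ follows from
$|U(-t)g|=|U(t)\bar g|$.
\end{proof}

\section{The bilinear maximal estimate}\label{sec:bilinear}

The following proposition is the main step. It makes no use of the
Fourier transform or of the wave equation.

\begin{proposition}\label{prop:gain}
Let $q,\eta,a_\pm,b_\pm$ be as in \eqref{eq:exponents}. Let $u_j$ and
$\partial_tu_j$ be continuous on $\R^d\times T$, and assume that for each
$j$ and both signs
\begin{equation}\label{eq:hyp}
 \|u_j\|_{a_\pm,b_\pm}+2^{-j}\|\partial_tu_j\|_{a_\pm,b_\pm}
 \le2^{j(-\frac1{a_\pm}\mp d\eta)}c_j .
\end{equation}
Then, for all $k$ and all $n\ge0$,
\begin{equation}\label{eq:gain}
 \Big\|\sup_t|u_ku_{k+n}|\Big\|_{q/2}\le2^{-n(d-1)\eta/2}\,c_kc_{k+n}.
\end{equation}
Consequently,
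\begin{equation}\label{eq:summed}
 \Big\|\sup_t\sum_j|u_j|\Big\|_q\lesssim\Big(\sum_jc_j^q\Big)^{1/q}.
\end{equation}
\end{proposition}

\begin{proof}
For an interval $I\subset T$ put
\[
 X_I=\Big\|\sup_{t\in I}|u_k|\Big\|_{b_-},\qquad
 Y_I=\Big\|\sup_{t\in I}|u_{k+n}|\Big\|_{b_+}.
\]
Lemma~\ref{lem:short} and \eqref{eq:hyp} give
\begin{equation}\label{eq:XY}
 \Big(\sum_{I\in\D_k}X_I^{a_-}\Big)^{\frac1{a_-}}\le2^{kd\eta}c_k,
 \qquad
 \Big(\sum_{J\in\D_{k+n}}Y_J^{a_+}\Big)^{\frac1{a_+}}
 \le2^{-(k+n)d\eta}c_{k+n}.
\end{equation}
Each $I\in\D_k$ is the union of $2^n$ intervals $J\in\D_{k+n}$. We bound
the maximum over these intervals by an $\ell^{b_+}$ sum. Since
$1/b_+-1/a_+=(d+1)\eta/2>0$, H\"older's inequality then gives
\begin{equation}\label{eq:merge}
 Y_I\le\Big(\sum_{J\subset I}Y_J^{b_+}\Big)^{1/b_+}
 \le2^{n(d+1)\eta/2}\Big(\sum_{J\subset I}Y_J^{a_+}\Big)^{1/a_+}.
\end{equation}
Next, $1/b_-+1/b_+=1/a_-+1/a_+=2/q$. So we may apply H\"older's
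inequality first in $x$ and then in $I$, followed by \eqref{eq:merge} and
\eqref{eq:XY}:
\begin{align*}
 \Big\|\sup_t|u_ku_{k+n}|\Big\|_{q/2}
 &\le\Big(\sum_{I\in\D_k}
   \Big\|\sup_{t\in I}|u_k|\,\sup_{t\in I}|u_{k+n}|\Big\|_{q/2}^{q/2}\Big)^{2/q}\\
 &\le\Big(\sum_{I\in\D_k}X_I^{a_-}\Big)^{1/a_-}
     \Big(\sum_{I\in\D_k}Y_I^{a_+}\Big)^{1/a_+}\\
 &\le2^{kd\eta}\cdot2^{n(d+1)\eta/2}\cdot2^{-(k+n)d\eta}\,c_kc_{k+n}.
\end{align*}
This is \eqref{eq:gain}. Lemma~\ref{lem:sum} with $\gamma=(d-1)\eta/2$
gives \eqref{eq:summed}; for indices $j$ that do not occur we put $u_j=0$
and $c_j=0$.
\end{proof}

\section{Proof of the wave maximal theorem}\label{sec:wave}

Take $T=\R$, $q=q_c$ and $u_j=U(t)f_j$ for $j\in\Z$. Apply
\eqref{eq:strichartz} to $f_j$ and to $|D|f_j$. Since
$d/2-d/b_\pm=s_c\mp d\eta$, this gives \eqref{eq:hyp} with
$c_j=C2^{js_c}\|f_j\|_2$. For Schwartz $f$ we have $U(t)f=\sum_ju_j$
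pointwise. Hence \eqref{eq:summed}, the inequality $q_c>2$ and
Plancherel's theorem yield
\[
 \Big\|\sup_{t\in\R}|U(t)f|\Big\|_{q_c}
 \lesssim\Big(\sum_{j\in\Z}\big(2^{js_c}\|f_j\|_2\big)^{q_c}\Big)^{1/q_c}
 \lesssim\|f\|_{\dot H^{s_c}}.
\]
This proves Theorem~\ref{thm:wave}. \qed

\begin{remark}[Size of the gain]
For $q=q_c$ we may take any $\eta<1/6$ if $d=2$, and any $\eta<2/(d^2-1)$
if $d\ge3$. So \eqref{eq:gain} gives every decay exponent below $1/12$
and $1/(d+1)$, respectively. This is the range obtained in
\cite[Proposition~4.1]{LZ2026}.
\end{remark}

\section{Proof of the spherical maximal theorem}\label{sec:spherical}

Take $T=[1,2)$ and $q=q_d$, and fix $\eta$ as in Lemma~\ref{lem:mixed}.
Let $f$ be a Schwartz function, and put $u_j=A_tf_j$ for $j\ge1$.

\subsection{Estimates for a single frequency}
We verify \eqref{eq:hyp}. Let $\sigma$ be the normalized measure on the
unit sphere, so that $A_t=\widehat\sigma(tD)$. By the asymptotics of
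Bessel functions \cite[Chapter~VIII]{Stein1993}, for $|\xi|\ge1/2$,
\[
 \widehat\sigma(\xi)=\sum_{\epsilon=\pm1}e^{i\epsilon|\xi|}w_\epsilon(|\xi|),
 \qquad
 |w_\epsilon^{(m)}(r)|\lesssim_mr^{-\frac{d-1}2-m}\quad(m\ge0).
\]
Let $\chi(\xi)=\varphi(\xi/2)-\varphi(4\xi)$, so that
$\chi(2^{-j}D)f_j=f_j$. Then, for $\kappa=0,1$,
\[
 2^{-j\kappa}\partial_t^\kappa u_j
 =2^{-j\frac{d-1}2}\sum_{\epsilon=\pm1}
 \beta^{\kappa,\epsilon}_{j,t}(2^{-j}D)\,U(\epsilon t)f_j,
\]
where
\begin{align*}
 \beta^{0,\epsilon}_{j,t}(\xi)
 &=2^{j\frac{d-1}2}\chi(\xi)\,w_\epsilon(2^jt|\xi|),\\
 \beta^{1,\epsilon}_{j,t}(\xi)
 &=2^{j\frac{d-1}2}\chi(\xi)\,|\xi|\,
   (i\epsilon w_\epsilon+w_\epsilon')(2^jt|\xi|).
\end{align*}
These symbols are supported in $\{1/4\le|\xi|\le4\}$, and each of their
derivatives is bounded uniformly in $j\ge1$ and $t\in T$. Thus the
operators $\beta^{\kappa,\epsilon}_{j,t}(2^{-j}D)$ have uniformly
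integrable kernels, and they are uniformly bounded on $L^{b_\pm}(\R^d)$.
Applying this bound at each fixed $t$ and then Lemma~\ref{lem:mixed}, we
obtain \eqref{eq:hyp} with $c_j=C\|f_j\|_{p_d}$.

\subsection{Summing the frequencies}
Write $f=f_{\mathrm{low}}+\sum_{j\ge1}f_j$, where
$f_{\mathrm{low}}=\varphi(D)f$. If $K$ is the Schwartz kernel of
$\varphi(D/2)$, then $f_{\mathrm{low}}=K*f_{\mathrm{low}}$. Hence
$\M f_{\mathrm{low}}\le(\M K)*|f_{\mathrm{low}}|$, and
$\M K(x)\lesssim(1+|x|)^{-d-1}$. Young's inequality gives
$\|\M f_{\mathrm{low}}\|_{q_d}\lesssim\|f_{\mathrm{low}}\|_{p_d}$. By
continuity in $t$, the supremum defining $\M$ may be taken over $T$. So
\eqref{eq:summed} gives
\begin{equation}\label{eq:besov}
 \|\M f\|_{q_d}\lesssim\|f_{\mathrm{low}}\|_{p_d}
 +\Big(\sum_{j\ge1}\|f_j\|_{p_d}^{q_d}\Big)^{1/q_d}.
\end{equation}

It remains to bound the right side by $\|f\|_{p_d}$. This is clear for
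the first term. The map $f\mapsto(f_j)_j$ is bounded from $L^2$ to
$\ell^2(L^2)$, and from $L^p$ to $\ell^\infty(L^p)$ for $p=1$ and
$p=\infty$. By interpolation it maps $L^p$ to $\ell^{\max\{p,p'\}}(L^p)$.
Finally, both $p_d=q_d/d$ and $p_d'=(d^2+1)/(d+1)$ are smaller than
$q_d$. Hence the second term in \eqref{eq:besov} is also
$O(\|f\|_{p_d})$, and Theorem~\ref{thm:main} follows. \qed

\end{document}
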